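\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title[A short proof of the CLT for a self-repelling walk]{A short proof of the
Central Limit Theorem for the self-repelling random walk with directed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the diffusively rescaled position of
the self-repelling random walk with directed edges is asymptotically uniform. An
exact coupling reduces the problem to the law of large numbers and the
equidistribution of a random walk on the circle.
\end{abstract}

\maketitle

\section{Introduction}

T\'oth and Vet\H{o} introduced the following process in \cite{tv}. Let
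$w:\Z\to[0,\infty)$ be non-decreasing, with $w(0)>0$ and
$\lim_{z\to\infty}(w(z)-w(-z))>0$. For a nearest-neighbor walk $(X(k))_{k\ge0}$
with $X(0)=0$, write
$$
l^\pm(k,y)=\#\{0\le j<k : X(j)=y,\ X(j+1)=y\pm1\}
$$
and $D(k)=l^+(k,X(k))-l^-(k,X(k))$. The walk is the self-repelling random walk
with directed edges (SRRW) if
\begin{equation}\label{definition}
P\big(X(k+1)=X(k)\pm1 \,\big|\, X(0),\dots,X(k)\big)
=\frac{w(\mp D(k))}{w(D(k))+w(-D(k))}\,.
\end{equation}

Using the Ray--Knight method of \cite{t}, T\'oth and Vet\H{o} showed that the
rescaled local times converge to a deterministic triangle, and they found the
limit law of the walk at an independent geometric time. Their conjecture for
fixed times was proved by Mountford, Pimentel and Valle \cite{mpv}:

\begin{theorem}\label{theorem1}
For the SRRW, $X(k)/\sqrt{k}$ converges in distribution, as $k\to\infty$, to the
uniform law on $(-1,1)$.
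\end{theorem}

The proof in \cite{mpv}, the only one we know of, estimates the probability that
an inverse local time equals $k$. It needs a bivariate local central limit
theorem, a convolution estimate for approximate Gaussians, and tail bounds at the
ends of the range. Later work describes the fluctuations of the local times
\cite{m} and shows that the diffusively rescaled trajectories have no limit
\cite{mm}. In particular, the functional limit theorem of \cite{kmmp} does not
cover this walk.

The aim of this note is to prove Theorem \ref{theorem1} without any Gaussian
approximation. The jumps out of each site are governed by a Markov chain, and the
law of $X(k)$ depends only on the one-dimensional marginals of that chain. We may
therefore replace the chain by the sequence of its quantiles at a single random
level. This sequence is eventually periodic, so each site ends up sending the
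walker alternately left and right. The resulting picture is a walker sweeping back
and forth across its range. It remains to show that the phase of the sweep at time
$k$ is nearly uniform, and the randomness of a large fixed number of sites is
enough for this.

\medskip

{\it Remark:} The representation in Lemma \ref{rk}, the exponential convergence
of the chain and the drift $-1/2$ come from \cite{t,tv}. We include short proofs
of the versions we need, so only textbook results are assumed. The local times are
also compared with sums of iid variables in \cite{tv,mpv,m}, one inverse local
time at a time. Here the same variables serve for all inverse local times. Walks
with alternating exits are the rotor walks of \cite{pddk,hp}. The fact that
different processes can share their Ray--Knight laws and their one-dimensional
distributions appears, for another model, in \cite{kmmp}. We do not recover the
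pointwise lower bound on $P(X(k)=x)$ that \cite{mpv} obtains on the way to
Theorem \ref{theorem1}.

\section{Notation and preliminary results}\label{sec:notation}

We write $\Z_+=\{0,1,\dots\}$. The letters $C$, $c$, $\beta$ denote positive
constants that depend only on $w$ and may change from line to line. The function
$p(z)=w(-z)/(w(z)+w(-z))$ satisfies
\begin{equation}\label{p}
p(-z)=1-p(z),\qquad p(z)\le\tfrac12\ \text{ for } z\ge0,\qquad
\lim_{z\to\infty}p(z)<\tfrac12\,.
\end{equation}
Let $\xi$ be the Markov chain with $\xi(0)=0$ that moves from $z$ to $z+1$ with
probability $p(z)$, and to $z-1$ otherwise. By \eqref{p}, $-\xi$ has the law of
$\xi$, and $\xi$ almost surely makes infinitely many steps of each sign. Take
independent copies $\xi_y$, $y\in\Z$, and let the $j$-th jump of $X$ out of $y$ be
$\xi_y(j)-\xi_y(j-1)$. This constructs the walk \eqref{definition}.

The only estimate on $\xi$ that we need is standard. Its proof is in Appendix
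\ref{ap:mix}.

\begin{lemma}\label{mix}
For all $j\ge0$ and $z\in\Z$,
$$
\big|P(\xi(j)\le z)-P(\xi(j+2)\le z)\big|\le Ce^{-\beta j}.
$$
\end{lemma}

Let $\gamma$ be a path from $0$ with steps $\pm1$, infinitely many of each sign.
Denote by $N_\gamma(a)$ the number of its down-steps before its $a$-th up-step,
with $N_\gamma(0)=0$. The map $N_\gamma:\Z_+\to\Z_+$ is non-decreasing, and for
$a,b\in\Z_+$
\begin{equation}\label{dual}
N_\gamma(a)\le b \quad\Longleftrightarrow\quad \gamma(a+b)\ge a-b\,,
\end{equation}
since both sides say that at least $a$ of the first $a+b$ steps go up. The next
lemma is the key to the proof.

\begin{lemma}\label{coupling}
There exist a random non-decreasing map $\tilde N:\Z_+\to\Z_+$ and integer random
variables $\eta$ and $J\ge1$ such that
\begin{enumerate}
\item[(i)] for each $a$, $\tilde N(a)$ has the law of $N_\xi(a)$;
\item[(ii)] $|\tilde N(a)-a|\le J$ for all $a$, and $\tilde N(a)=a+\eta$ for all
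$a\ge J$;
\item[(iii)] $E[J^2]<\infty$ and $E[\eta]=-1/2$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:}
Let $U$ be uniform on $(0,1)$ and put
$$
\zeta(j)=\min\{z : P(\xi(j)\le z)\ge U\},\qquad j\ge0 .
$$
Then $\zeta(j)$ has the law of $\xi(j)$, and so it has the parity of $j$. The
inequalities $\xi(j)-1\le\xi(j+1)\le\xi(j)+1$ pass to the quantiles. Hence $\zeta$
is a path from $0$ with steps $\pm1$.

If $\zeta(j)\ne\zeta(j+2)$, then $U$ lies between $P(\xi(j)\le z)$ and
$P(\xi(j+2)\le z)$ for some $|z|\le j+2$. By Lemma \ref{mix}, this has probability
at most $(2j+5)Ce^{-\beta j}$. Therefore the least $J\ge1$ such that
$\zeta(j+2)=\zeta(j)$ for all $j\ge J-1$ is finite, and $E[J^2]<\infty$. From time
$J-1$ on, $\zeta$ alternates between two adjacent integers. Call the larger one
$-\eta$. Note also that $|\zeta(j)|\le J$ for all $j$.

Set $\tilde N=N_\zeta$. Then (i) follows from \eqref{dual}, and (ii) holds because
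$a-\tilde N(a)$ is the value of $\zeta$ just after its $a$-th up-step. Finally,
$\zeta(j)+\zeta(j+1)$ has mean zero by symmetry and equals $-2\eta-1$ for
$j\ge J$. Dominated convergence gives $E[\eta]=-1/2$. $\square$

\bigskip

Given non-decreasing maps $N_1,N_2,\ldots:\Z_+\to\Z_+$ and $x,m\in\Z_+$, define
\begin{equation}\label{rec}
a_0=m,\qquad a_i=N_i(a_{i-1})+\ind{i\le x},\qquad
F_x(m)=m-x+2\sum_{i\ge1}a_i\,.
\end{equation}
The function $F_x$ is non-decreasing and $F_x(m)\ge m$. If the $N_i$ are iid, then
$(a_i)$ is a Markov chain whose transitions involve only the laws of the
individual variables $N_1(a)$. By Lemma \ref{coupling}(i), \emph{for fixed $x$ and
$m$ the law of $(a_i)$, and hence of $F_x(m)$, is the same whether the $N_i$ are
independent copies of $N_\xi$ or of $\tilde N$.}

\begin{lemma}\label{area}
In either case, if $x=0$ then $E\big[\sum_{i\ge0}a_i\big]\le 2m^2+C$. Moreover,
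almost surely $F_x(m)<\infty$ for all $x$ and $m$.
\end{lemma}

\noindent\textbf{Proof:}
By Lemma \ref{coupling} and dominated convergence,
$E[\tilde N(a)^2]=a^2-a+o(a)$. Since $\tilde N(0)=0$, there is a constant $A$ with
$$
a/2\le a^2-E[\tilde N(a)^2]+C\,\ind{1\le a\le A}\qquad\text{for all } a\in\Z_+ .
$$
Evaluating at $a=a_i$, taking expectations and summing over $i$, we get
$$
\tfrac12\,E\Big[\sum_{i\ge0}a_i\Big]\le m^2+C\,E\big[\#\{i:1\le a_i\le A\}\big].
$$
By \eqref{dual} and symmetry, $P(N_\xi(a)\le a-1)=P(\xi(2a-1)\ge1)=1/2$ for
$a\ge1$. So from $a\ge1$ the chain decreases strictly until it is absorbed at $0$
with probability at least $2^{-a}$. The expected number of visits to $a$ is thus
at most $2^a$, whatever $m$ is. This proves the bound. For general $x$, apply it
to $(a_{x+i})_{i\ge0}$ conditionally on $a_x$. $\square$

\bigskip

Fix $x\ge0$, and let $T_1<T_2<\cdots$ be the times $t$ at which
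$\{X(t-1),X(t)\}=\{x,x+1\}$. Let $G_x$ be the function $F_x$ built from the maps
$N_i=N_{\xi_{x+1-i}}$, and let $R$ be the function $F_0$ built from the maps
$N_i=N_{-\xi_{x+i}}$. These two functions are independent.

\begin{lemma}\label{rk}
Almost surely, $T_j=G_x(\lceil j/2\rceil)+R(\lfloor j/2\rfloor)$ for all $j\ge1$.
\end{lemma}

\noindent\textbf{Proof:}
We first check that the $T_j$ are finite, by the usual extinction argument
(compare \cite{ao}). If a site is visited infinitely often, so are its neighbors.
Hence either all sites are, or $X(k)\to\pm\infty$. Suppose that $X(k)\to+\infty$,
and let $c_y\in[1,\infty)$ be the total number of jumps from $y\ge0$ to $y+1$. A
site $y\ge1$ is exited to the left only $c_{y-1}-1$ times, so
$c_y\le N_{-\xi_y}(c_{y-1})$. By monotonicity $R(c_x)=\infty$, which has
probability zero by Lemma \ref{area}. The case $X(k)\to-\infty$ is symmetric.

Now let $t=T_j$. The last jump out of a site $y\le x$ by time $t$, if there was
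one, went to the right. Thus, for $y\le x$,
$$
l^-(t,y)=N_{\xi_y}\big(l^+(t,y)\big),\qquad l^+(t,y-1)=l^-(t,y)+\ind{y\ge1},
$$
where the second identity holds because $X(0)=0$ and $X(t)\ge y$. So
$a_i=l^+(t,x-i)$ solves \eqref{rec} with $a_0=\lceil j/2\rceil$. The number of
jumps out of the sites $y\le x$ is then
$\sum_{i\ge0}a_i+\sum_{i\ge1}a_i-x=G_x(\lceil j/2\rceil)$. In the same way, the
numbers $l^-(t,x+1+i)$ solve the recursion defining $R(\lfloor j/2\rfloor)$, which
counts the jumps out of the sites $y>x$. $\square$

\section{The central limit theorem}

The law of $X(k)$ is symmetric, and it suffices to prove convergence of
distribution functions on a dense set. Theorem \ref{theorem1} therefore follows
from:

\begin{proposition}\label{tail}
For every irrational $u\in(0,1)$,
$$
\lim_{k\to\infty}P\big(X(k)>u\sqrt k\,\big)=\frac{1-u}{2}\,.
$$
\end{proposition}

Take two independent sequences of iid copies of $(\tilde N,\eta,J)$. Let
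$\tilde G_x$, $x\ge0$, be the functions $F_x$ built from the first sequence, and
let $\tilde R$ be the function $F_0$ built from the second. For a given $x$, put
$$
\tilde T_j=\tilde G_x(\lceil j/2\rceil)+\tilde R(\lfloor j/2\rfloor).
$$
The sequence $(\tilde T_j)$ is non-decreasing. By Lemma \ref{rk} and the
observation after \eqref{rec}, each $\tilde T_j$ has the law of $T_j$. Since
$X(k)>x$ exactly when $T_{2m-1}\le k<T_{2m}$ for some $m\ge1$, we obtain the
identity
\begin{align}
P(X(k)>x)&=\sum_{m\ge1}\big[P(T_{2m-1}\le k)-P(T_{2m}\le k)\big]\nonumber\\
&=P\big(\tilde T_{2m-1}\le k<\tilde T_{2m}\ \text{ for some } m\ge1\big).
\label{exact}
\end{align}
The advantage of the times $\tilde T_j$ is that their spacings obey a law of large
numbers. From now on $n=\sqrt k$.

\begin{lemma}\label{lln}
Let $F_x$ be built from iid copies of $\tilde N$. With probability one, the
following holds for all $s>0$, $u\ge0$ and all sequences $m=m_k$, $x=x_k$ in
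$\Z_+$ with $m/n\to s$ and $x/n\to u$:
$$
\frac{F_x(m)}{n^2}\to 2s^2+4su+u^2,\qquad
\frac{F_x(m+1)-F_x(m)}{n}\to 4(s+u).
$$
\end{lemma}

The exceptional set does not depend on the sequences, so these may be random. We
first deduce the proposition, and then prove the lemma in Section \ref{sec:lln}.

\bigskip

\noindent\textbf{Proof of Proposition \ref{tail}:}
Put $x=\lfloor un\rfloor$ and $\theta=(1-u)/2$. We must show that \eqref{exact}
tends to $\theta$.

Fix $K\ge1$. We start by separating the contribution of the first $K$ maps in
$\tilde R$. Let $(\tilde N_i,\eta_i,J_i)_{i\ge1}$ be the sequence defining
$\tilde R$, let $S_i=\eta_1+\dots+\eta_i$, and let $R_K$ be the function $F_0$
built from $(\tilde N_{K+i})_{i\ge1}$. For all large $m$, Lemma \ref{coupling}(ii)
gives $a_i=m+S_i$ for $i\le K$ in the recursion for $\tilde R(m)$. Hence
\begin{equation}\label{shift}
\tilde R(m)=R_K(m+S_K)+2Km+B\,,
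\end{equation}
where $B=2(S_1+\dots+S_K)-S_K$ does not depend on $m$. Define
$$
H(m)=\tilde G_x(m)+R_K(m)+2Km,
$$
$$
M=\min\{m : H(m)>k\},\qquad \Phi=\frac{H(M)-k}{4n}\,.
$$
These quantities depend on $k$, and they are independent of $S_K$.

Next we locate $k$ among the $\tilde T_j$. All limits in this paragraph are almost
sure, as $k\to\infty$ with $K$ fixed. By Lemma \ref{lln},
$H(\lfloor sn\rfloor)/k\to(2s+u)^2$ for all $s>0$. Since $H$ is increasing,
$M/n\to\theta$. As $\theta+u=1-\theta$, the second limit in Lemma \ref{lln} gives,
for all integers $i$ and $j$,
$$
\frac{\tilde G_x(M+i)-\tilde G_x(M)}{4n}\to(1-\theta)\,i,\qquad
\frac{R_K(M+j)-R_K(M)}{4n}\to\theta j .
$$
In particular $0<\Phi\le(H(M)-H(M-1))/(4n)=1+o(1)$. Using \eqref{shift}, we also
get
$$
\frac{\tilde G_x(M+i)+\tilde R(M+j)-k}{4n}
=\Phi+\theta S_K+(1-\theta)\,i+\theta j+o(1).
$$
Let $V$ be the fractional part of $\Phi+\theta S_K$, and take
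$m=M-\lfloor\Phi+\theta S_K\rfloor$. Since $m-M$ stays bounded, the last display
yields
$$
\frac{1}{4n}\big(\tilde T_{2m-2}-k,\ \tilde T_{2m-1}-k,\ \tilde T_{2m}-k\big)
=(V-1,\ V-\theta,\ V)+o(1).
$$

Fix $0<\varepsilon<\theta/2$. Outside an event whose probability tends to zero, we
thus have
\begin{equation}\label{cases}
\begin{aligned}
V\in(\varepsilon,\theta-\varepsilon)\ &\Longrightarrow\
\tilde T_{2m-1}\le k<\tilde T_{2m},\\
V\in(\theta+\varepsilon,1-\varepsilon)\ &\Longrightarrow\
\tilde T_{2m-2}\le k<\tilde T_{2m-1}.
\end{aligned}
\end{equation}
The event in \eqref{exact} occurs in the first case and fails in the second.

It remains to see that $V$ is nearly uniform. The integer variable $\eta$ has mean
$-1/2$, so it is not constant. As $\theta$ is irrational,
$|E[e^{2\pi\mathrm{i}q\theta\eta}]|<1$ for every integer $q\neq0$, and so
$E[e^{2\pi\mathrm{i}q\theta S_K}]\to0$ as $K\to\infty$. By Weyl's criterion,
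$\theta S_K$ modulo $1$ converges in distribution to the uniform law on the
circle. This law has no atoms, so
$$
\delta_K:=\sup_I\big|P(\theta S_K \bmod 1\in I)-|I|\big|\longrightarrow0,
$$
where the supremum is over all arcs $I$. Conditioning on $\Phi$, which is
independent of $S_K$, we get $\big|P(V\in I)-|I|\big|\le\delta_K$ for every $k$
and every interval $I\subset[0,1)$. By \eqref{exact} and \eqref{cases},
$$
\limsup_{k\to\infty}\big|P(X(k)>x)-\theta\big|\le2\varepsilon+\delta_K .
$$
Now let $\varepsilon\to0$ and $K\to\infty$. $\square$

\section{Proof of Lemma \ref{lln}}\label{sec:lln}

The solutions of \eqref{rec} started from $m$ and $m+1$ are parallel until they
come close to zero, and we show that what follows is negligible.

Let $(\tilde N_i,\eta_i,J_i)_{i\ge1}$ be the iid sequence defining $F_x$, and put
$$
S_i=\eta_1+\dots+\eta_i,\qquad
W_i=\sum_{r\ge i}\tilde N_r\circ\cdots\circ\tilde N_i(J_i).
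$$
The $W_i$ are identically distributed. The first term of $W_i$ is at most $2J_i$
and is independent of the later maps, so Lemma \ref{area} gives
$E[W_i]\le8E[J^2]+C<\infty$. By the strong law of large numbers and the
Borel--Cantelli lemma, almost surely
$$
S_i/i\to-1/2,\qquad J_i/i\to0,\qquad W_i/i\to0 .
$$
We work on this event, and the rest of the argument is deterministic.

Suppose that $m/n\to s>0$ and $x/n\to u\ge0$. Define
$$
h_i=m+S_i+\min(i,x),\qquad \sigma=\min\{i\ge0 : h_i<J_{i+1}\}.
$$
Uniformly for $t\ge0$ in bounded intervals,
$$
h_{\lfloor tn\rfloor}/n\to g(t):=s-t/2+\min(t,u),\qquad
J_{\lfloor tn\rfloor+1}/n\to0 .
$$
The function $g$ is positive for $t<2(s+u)$ and negative for $t>2(s+u)$. Hence
$\sigma/n\to2(s+u)$. In particular $\sigma>x$ for large $k$.

By Lemma \ref{coupling}(ii) and induction, the solutions of \eqref{rec} started
from $m$ and from $m+1$ equal $h_i$ and $h_i+1$, respectively, for
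$0\le i\le\sigma$. At $i=\sigma$ both are at most $J_{\sigma+1}$. Since
$\sigma>x$ and the maps are non-decreasing, each solution satisfies
$$
0\le\sum_{i>\sigma}a_i\le W_{\sigma+1}=o(n).
$$
Therefore
$$
F_x(m+1)-F_x(m)=1+2\sigma+o(n)=4(s+u)\,n+o(n)
$$
and
$$
\frac{F_x(m)}{n^2}=\frac{2}{n^2}\sum_{i=1}^{\sigma}h_i+o(1)\longrightarrow
2\int_0^{2(s+u)}g(t)\,dt=2s^2+4su+u^2. \qquad\square
$$

\appendix

\section{Proof of Lemma \ref{mix}}\label{ap:mix}

By \eqref{p}, $|\xi|$ is a Markov chain on $\Z_+$ with steps $\pm1$. Take two
copies $Y$ and $Y'$ of it, with $Y(0)=0$ and $Y'(0)$ distributed as $|\xi(2)|$.
Run them independently until they meet, and together afterwards. Their difference
is even, so they cannot cross without meeting. Hence they have met by the time
$\tau$ at which $Y'$ first hits $0$. Multiplying $Y(j)$ and $Y'(j)$ by the same
independent fair sign gives a coupling of $\xi(j)$ and $\xi(j+2)$. It is thus
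enough to show that $P(\tau>j)\le Ce^{-\beta j}$.

The function $f(z)=z+\sqrt z$ is increasing and strictly concave. By \eqref{p},
the drift
$$
p(z)f(z+1)+(1-p(z))f(z-1)-f(z)
$$
is negative for every $z\ge1$ and has a negative limit as $z\to\infty$. So it is
at most $-c$ for all $z\ge1$. Then $f(Y'(j\wedge\tau))+c\,(j\wedge\tau)$ is a
supermartingale with bounded increments. It starts below $4$ and is at least $cj$
on $\{\tau>j\}$. Azuma's inequality gives the required bound. $\square$

\begin{thebibliography}{9}

\bibitem{ao} G. Amir and T. Orenshtein, \emph{Excited mob}, arXiv:1307.6052.

\bibitem{hp} A. E. Holroyd and J. Propp, \emph{Rotor walks and Markov chains}, in
Algorithmic Probability and Combinatorics, Contemp. Math. \textbf{520} (2010),
105--126.

\bibitem{kmmp} E. Kosygina, L. Mar\^ech\'e, T. Mountford and J. Peterson,
\emph{Functional limit theorems for self-interacting random walks},
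arXiv:2610.28935.

\bibitem{m} L. Mar\^ech\'e, \emph{Fluctuations of the local times of the
self-repelling random walk with directed edges}, Adv. Appl. Probab. \textbf{56}
(2024), 545--586.

\bibitem{mm} L. Mar\^ech\'e and T. Mountford, \emph{Limit theorems for the
trajectory of the self-repelling random walk with directed edges}, Electron. J.
Probab. \textbf{29} (2024), no. 98, 1--60.

\bibitem{mpv} T. Mountford, L. P. R. Pimentel and G. Valle, \emph{Central limit
theorem for the self-repelling random walk with directed edges}, ALEA Lat. Am. J.
Probab. Math. Stat. \textbf{11} (2014), 503--517.

\bibitem{pddk} V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy,
\emph{Eulerian walkers as a model of self-organized criticality}, Phys. Rev. Lett.
\textbf{77} (1996), 5079--5082.

\bibitem{t} B. T\'oth, \emph{The ``true'' self-avoiding walk with bond repulsion
on $\Z$: limit theorems}, Ann. Probab. \textbf{23} (1995), 1523--1556.

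\bibitem{tv} B. T\'oth and B. Vet\H{o}, \emph{Self-repelling random walk with
directed edges on $\Z$}, Electron. J. Probab. \textbf{13} (2008), 1909--1926.

\end{thebibliography}

\end{document}
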